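\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\pol}{\mathrm{p}}
\newcommand{\jx}{\langle x\rangle}
\allowdisplaybreaks

\begin{document}

\title[Averaging and normal deviations: a short proof]{A short proof of the averaging principle and normal deviations for multiscale stochastic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

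\begin{abstract}
R\"ockner and Xie proved two strong averaging principles and nine central limit theorems, all with rates, for an inhomogeneous multiscale stochastic system with H\"older coefficients. We give a short proof of these results under the same hypotheses and with the same rates. A single expansion of additive functionals, obtained by freezing the Taylor polynomial of the corrector on short time intervals, serves every regime. The normalized deviation is then strongly close to the solution of a linear equation, whose law is computed by conditioning on the slow noise. The nine central limit theorems become special cases of one estimate. Neither mollification nor a Kolmogorov equation for the limit process is needed, and the required dependence of the Poisson equation on its parameters is proved directly.
\end{abstract}

\maketitle

\section{Introduction}

Consider a slow process $Y^\eps$ in $\mR^{d_2}$ coupled to a fast diffusion $X^\eps$ in $\mR^{d_1}$:
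\begin{equation}\label{sde}
\left\{\begin{aligned}
\dif X^\eps_t&=\alpha_\eps^{-2}b(X^\eps_t,Y^\eps_t)\dif t+\beta_\eps^{-1}c(X^\eps_t,Y^\eps_t)\dif t+\alpha_\eps^{-1}\sigma(X^\eps_t,Y^\eps_t)\dif W^1_t,\\
\dif Y^\eps_t&=F(t,X^\eps_t,Y^\eps_t)\dif t+\gamma_\eps^{-1}H(t,X^\eps_t,Y^\eps_t)\dif t+G(t,Y^\eps_t)\dif W^2_t,\\
X_0^\eps&=x_0,\qquad Y_0^\eps=y_0.
\end{aligned}\right.
\end{equation}
Here $W^1,W^2$ are independent Brownian motions of dimensions $d_1,d_2$. The positive numbers $\alpha_\eps,\beta_\eps,\gamma_\eps$ and $\alpha_\eps^2/\beta_\eps$ tend to zero with $\eps$, except that one takes $\beta_\eps=1$ if $c\equiv0$ and $\gamma_\eps=1$ if $H\equiv0$. Over times of order $\alpha_\eps^2$ the slow variable barely moves, so the fast one behaves like a time change of the solution of the frozen equation
\begin{equation}\label{frozen}
\dif X^y_t=b(X^y_t,y)\dif t+\sigma(X^y_t,y)\dif W^1_t .
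\end{equation}
The averaging principle says that $Y^\eps$ is close to a process $\bar Y$ whose drift is an average against the invariant measure $\mu^y$ of \eqref{frozen}. The problem of normal deviations is to find the limit law of $Y^\eps-\bar Y$ after rescaling.

\medskip
For $c=H\equiv0$ both questions go back to Khasminskii \cite{K66,K68}. Singular terms such as $\gamma_\eps^{-1}H$ were treated by correctors in \cite{PSV,PV}, and irregular slow drifts by Zvonkin's transformation in \cite{V91,RSX}. R\"ockner and Xie \cite{RX} answered both questions for the full system \eqref{sde} with H\"older coefficients. They obtained strong rates in two regimes and weak rates for the deviations in nine. Their proof starts from the regularity theorem of \cite{RXd} for Poisson equations with a parameter. It mollifies the correctors, derives four fluctuation lemmas, establishes regularity for the degenerate Kolmogorov equation of the limit pair, and then works through the nine cases.

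Among later works, \cite{CLR} treats polynomial nonlinearities, \cite{BS} obtains rates for small noise by Malliavin calculus, and \cite{AB} gives a short proof of averaging estimates by filtering. The paper \cite{XZ} develops the method of Poisson and Kolmogorov equations into uniform-in-time diffusion approximations. Qian \cite{Q} proves normal deviations for degenerate systems with twice differentiable coefficients, using one normalization for all regimes, as we do below. We know of no other proof of the theorems of \cite{RX} under their original hypotheses.

\medskip
We give such a proof. {\bf Theorem \ref{main1}} below is \cite[Theorem 2.1]{RX}, and {\bf Theorem \ref{main2}} contains \cite[Theorems 2.3, 2.5 and 2.7]{RX}. A missing factor in the limit equations displayed there has to be corrected; see {\bf Remark \ref{factor}}. The argument has three parts.

First, the remainder in the first order Taylor expansion of a corrector in the slow variable solves a Poisson equation with a small right hand side. One a priori estimate therefore gives all the regularity that we need.

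Second, on each time interval of length $\alpha_\eps^2$ we apply It\^o's formula to that Taylor polynomial. It is affine in $y$ and constant in $t$, so there is nothing to mollify. The result is one expansion in $L^q$, Proposition \ref{key}, which takes the place of the four fluctuation lemmas.

Third, this expansion is accurate enough to linearize the deviation in $L^2$. Given $W^2$, the linearized process is an affine function of a martingale whose bracket is almost deterministic. A single use of It\^o's formula compares it with a Gaussian vector.

\medskip
Several of these ideas have earlier sources. Freezing on short intervals is Khasminskii's device, and correctors whose parameter is updated step by step are standard in stochastic approximation \cite{BMP}. Subtracting the Poisson equations at two parameter values is the idea behind the transfer formula of \cite{RXd}. Combining a Lyapunov function with Harnack's inequality is familiar from ergodic control. Our use of Zvonkin's transformation \cite{Zv} is that of \cite{V91,RSX,RX}, with the damping term of \cite{FGP}. Lemma \ref{gauss} is a form of Lindeberg's method; for related scalar bounds see \cite{Mo} and \cite[Proposition 3.2]{GB}. No result of \cite{RX} or \cite{RXd} is used. Besides stochastic calculus, we quote only the solvability of the Poisson equation for one fixed operator, textbook elliptic and parabolic estimates, and the strong solvability of the averaged equation.

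\medskip
Section 2 states the results, and Section 3 treats the Poisson equation. Theorem \ref{main1} is proved in Section 4 and Theorem \ref{main2} in Section 5.

We fix $T>0$ and usually drop the index $\eps$. The constants $C,m$ may change from line to line. They may depend on $T,x_0$, the coefficients and the moment or test function under consideration, but not on $\eps$. We write $\jx=(1+|x|^2)^{1/2}$ and $\|\xi\|_q=(\mE|\xi|^q)^{1/q}$. The function spaces are those of \cite{RX}. Thus $f\in L^\infty_\pol$ means that $f$ is Borel and $|f(t,x,y)|\le C\jx^m$. For $0<\delta\le1$, $f\in C_\pol^{\theta/2,\delta,\theta}$ means that
\begin{gather*}
\|f(\cdot,x,\cdot)\|_{C_b^{\theta/2,\theta}}\le C\jx^m,\\
|f(t,x,y)-f(t,x',y)|\le C|x-x'|^\delta\big(\jx^m+\langle x'\rangle^m\big).
\end{gather*}
The subscript $b$ means $m=0$, and the index of an absent variable is omitted.

\section{Statement of main results}

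\subsection{Strong convergence}

The following assumptions are in force throughout.

\smallskip
\noindent{\bf (A$_\sigma$), (A$_G$):} the eigenvalues of $\sigma\sigma^*$ and $GG^*$ lie in a fixed interval $[\Lambda^{-1},\Lambda]\subset(0,\infty)$.

\smallskip
\noindent{\bf (A$_b$):} for $\kappa=0$ and for some $\kappa=\kappa_0>0$,
$$\lim_{|x|\to\infty}\sup_y\ x\cdot\big(b(x,y)+\kappa c(x,y)\big)=-\infty .$$

\noindent{\bf (A$_H$):} $\bar H=0$, where we write $\bar f(t,y):=\int f(t,x,y)\mu^y(\dif x)$.

\smallskip
By convexity, the limit in {\bf (A$_b$)} is uniform in $\kappa\in[0,\kappa_0]$. Put $a=\sigma\sigma^*/2$ and $L_y=a(\cdot,y):\nabla_x^2+b(\cdot,y)\cdot\nabla_x$. We denote by $u^f$ the solution of polynomial growth of
\begin{equation}\label{poisson}
L_yu^f(t,\cdot,y)=\bar f(t,y)-f(t,\cdot,y),\qquad u^f(t,0,y)=0,
\end{equation}
taken componentwise, and we set
$$\Phi=u^H,\qquad \Upsilon=u^F,\qquad \Psi=u^{c\cdot\nabla_x\Phi}.$$
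In \cite{RX} the solution is normalized by $\overline{u^f}=0$ instead. This changes none of the coefficients of the limit equations below.

There are three cases:
\begin{itemize}
\item[] {\bf Case 0:} $H\equiv0$ and $\gamma=1$;
\item[] {\bf Case 1:} $\alpha/\gamma\to0$ and $\alpha^2/(\beta\gamma)\to0$;
\item[] {\bf Case 2:} $\alpha/\gamma\to0$ and $\alpha^2=\beta\gamma$.
\end{itemize}
Cases 0 and 1 make up Regime 1 of \cite{RX}, and Case 2 is Regime 2. Each case has a noise scale $\rho:=\alpha/\gamma$, a drift scale $\nu$ and an effective drift $K$. These are listed in the following table, whose last three columns are needed only for the central limit theorem.
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cc|ccc}
\text{Case}&\nu&K&h&g&\omega\\ \hline
0&\alpha^2/\beta&F&F-\bar F&c\cdot\nabla_x\Upsilon&0\\
1&\alpha^2/(\beta\gamma)&F&H&c\cdot\nabla_x\Phi&\gamma\\
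2&\alpha^2/\beta&F+c\cdot\nabla_x\Phi&H&c\cdot\nabla_x(\Upsilon+\Psi)&0
\end{array}
\end{equation}
Put $\eta:=\max(\rho,\nu)$, which tends to $0$. We take $\eps$ so small that $\gamma\le1$, $\eta\le1$ and $\alpha^2/\beta\le\kappa_0$. In particular,
\begin{equation}\label{scales}
\alpha^2/\gamma\le\alpha\le\rho\le\eta\le1,\qquad \alpha^2/\beta\le\nu\le\eta .
\end{equation}
Let $(X,Y)$ be any solution of \eqref{sde}, weak or strong, on a space with a filtration $(\cF_t)$ for which $(W^1,W^2)$ is a Brownian motion. The averaged equation is
\begin{equation}\label{avg}
\dif\bar Y_t=\bar K(t,\bar Y_t)\dif t+G(t,\bar Y_t)\dif W^2_t,\qquad \bar Y_0=y_0 .
\end{equation}
Under the hypotheses below its drift is bounded and its diffusion coefficient is bounded, nondegenerate and Lipschitz in $y$. Hence it has a unique strong solution \cite{V80}.

\begin{theorem}[Strong convergence]\label{main1}
Let $0<\delta\le1$ and $\vartheta>0$. Assume that $b,\sigma\in C_b^{\delta,\vartheta}$, $F,H\in C_\pol^{\vartheta/2,\delta,\vartheta}$, $G\in C_b^{\vartheta/2,1}$ and $c\in L^\infty_\pol$. In Case 2 assume also that $c\in C_\pol^{\delta,\vartheta}$. Then for every $q\ge1$,
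$$\sup_{t\le T}\|Y_t-\bar Y_t\|_q\le C\Big(\frac{\alpha^{\vartheta\wedge1}}{\gamma}+\nu\Big).$$
\end{theorem}

The additional assumption $\alpha^\vartheta/\gamma\to0$ of \cite{RX} serves only to make the right hand side tend to zero.

\subsection{Central limit theorem}

With $h$ and $g$ as in \eqref{table}, let
$$Z_t:=\frac{Y_t-\bar Y_t}{\eta},\qquad \chi:=u^h,\qquad \Sigma:=\overline{h\chi^*+\chi h^*}.$$
The matrix $\Sigma$ is nonnegative definite, by \eqref{SS} below. Writing $G^j$ for the columns of $G$, define a matrix valued process $\Xi$ by
$$\dif\Xi_t=\nabla_y\bar K(t,\bar Y_t)\dif t+\sum_{j}\nabla_yG^j(t,\bar Y_t)\dif W^{2,j}_t .$$
For $r_1,r_2\in[0,1]$ let $\bar Z^{r_1,r_2}$ solve the linear equation
\begin{equation}\label{limit}
\dif\bar Z_t=\dif\Xi_t\,\bar Z_t+r_1\,\bar g(t,\bar Y_t)\dif t+r_2\,\Sigma^{1/2}(t,\bar Y_t)\dif\tilde W_t,\qquad \bar Z_0=0,
\end{equation}
where $\tilde W$ is a Brownian motion independent of $W^2$. For a test function $\varphi$ put
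$$\mathcal E(r_1,r_2):=\sup_{t\le T}\big|\mE\varphi(Z_t)-\mE\varphi(\bar Z^{r_1,r_2}_t)\big| .$$

\begin{theorem}[Central limit theorem]\label{main2}
Let $0<\delta,\vartheta\le1$. Assume that $b,\sigma\in C_b^{\delta,1+\vartheta}$, $F,H\in C_\pol^{(1+\vartheta)/2,\delta,1+\vartheta}$ and $G\in C_b^{1/2,1+\vartheta}$. Assume that $c\in C_\pol^{\delta,\vartheta}$ in Cases 0 and 1, and that $c\in C_\pol^{\delta,1+\vartheta}$ in Case 2. Then for every $\varphi\in C_b^4(\mR^{d_2})$,
\begin{equation}\label{clt}
\mathcal E(\nu/\eta,\rho/\eta)\le C(\eta^\vartheta+\omega).
\end{equation}
Moreover:
\begin{enumerate}
\item[(i)] if $\rho\le\nu$, then $\mathcal E(1,0)\le C\big(\nu^\vartheta+\omega+\rho^2/\nu^2\big)$;
\item[(ii)] if $\nu\le\rho$, then $\mathcal E(0,1)\le C\big(\rho^\vartheta+\omega+\nu/\rho\big)$, and in Cases 0 and 1 this requires only $c\in L^\infty_\pol$;
\item[(iii)] if $\rho=\nu$, then $\mathcal E(1,1)\le C\big(\rho^\vartheta+\omega\big)$.
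\end{enumerate}
\end{theorem}

\begin{remark}\label{factor}
(i) [The nine regimes]. In Case $k$, the conditions $\rho/\nu\to0$, $\nu/\rho\to0$ and $\rho=\nu$ define Regimes $k.1$, $k.2$ and $k.3$ of \cite{RX}, and $\eta$ is the deviation scale used there. Written out, the bounds are the nine rates of that paper:
$$
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|ccc}
k&\text{(i)}&\text{(ii)}&\text{(iii)}\\ \hline
0&\frac{\beta^2}{\alpha^2}+\big(\frac{\alpha^2}{\beta}\big)^\vartheta&\frac\alpha\beta+\alpha^\vartheta&\alpha^\vartheta\\
1&\gamma+\frac{\beta^2}{\alpha^2}+\big(\frac{\alpha^2}{\beta\gamma}\big)^\vartheta&\gamma+\frac\alpha\beta+\big(\frac\alpha\gamma\big)^\vartheta&\gamma+\big(\frac\alpha\gamma\big)^\vartheta\\
2&\frac{\beta^2}{\alpha^2\gamma^2}+\big(\frac{\alpha^2}{\beta}\big)^\vartheta&\frac{\alpha\gamma}\beta+\big(\frac\alpha\gamma\big)^\vartheta&\big(\frac\alpha\gamma\big)^\vartheta
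\end{array}
$$
None of them involves $\delta$. Estimate \eqref{clt} needs no assumption on the ratio $\rho/\nu$.

(ii) [The noise coefficient]. The limit equations in the arXiv version of \cite{RX} display the coefficient $(\overline{h\chi^*})^{1/2}$. The proofs there use instead the generator with second order term $\overline{h\chi^*}:\nabla_z^2=\frac12\Sigma:\nabla_z^2$, which corresponds to our coefficient $\Sigma^{1/2}$. The latter is the correct one. For example, let $d_2=1$, $G=1$, $c=H\equiv0$, and let $b,\sigma,F$ depend on $x$ only. Then $Z_t=\alpha^{-1}\int_0^t(F-\bar F)(X_s)\dif s$, and its limit variance is the classical Green--Kubo value $2t\,\overline{h\chi}$.
\end{remark}

\section{Poisson equation}

From now on the hypotheses of Theorem \ref{main1} are assumed. They are implied by those of Theorem \ref{main2}.

\subsection{Two a priori estimates}

The first estimate is of a known type (cf. \cite{PV}). We include a proof because we need it for the coupled system.

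\begin{lemma}\label{moment}
For every $n\ge1$ we have $\sup_{\eps,t}\mE\langle X_t\rangle^{2n}<\infty$.
\end{lemma}

\begin{proof}
Let $r=\jx^2$ and $V(s,x)=r^{n+2}(r+s)^{-2}$ for $s\ge0$. Then
$$nV/r\le\partial_rV\le(n+2)V/r,\qquad |\partial_r^2V|\le CV/r^2,\qquad|\partial_sV|\le2V/r .$$
Put $\kappa=\alpha^2/\beta$. Wherever $x\cdot(b+\kappa c)\le0$, we get
$$(L_y+\kappa c\cdot\nabla_x-\partial_s)V\le\big(2n\,x\cdot(b+\kappa c)+C\big)V/r .$$
By {\bf (A$_b$)} the left hand side is therefore negative outside a fixed ball. On that ball it is at most $C(1+s)^{-2}$. It\^o's formula for $s\mapsto V((t-s)/\alpha^2,X_s)$ on $[0,t]$, with localization and Fatou's lemma, gives
$$\mE\langle X_t\rangle^{2n}\le V(t/\alpha^2,x_0)+C\int_0^\infty(1+s)^{-2}\dif s\le\langle x_0\rangle^{2n}+C.\qedhere$$
\end{proof}

We use the following facts for one fixed $y$; see \cite[Proposition 1 and Theorem 1]{PV}. The diffusion \eqref{frozen} has a unique invariant probability measure $\mu^y$, and all its moments are finite. For every Borel $f$ of polynomial growth, the equation $L_yu=\int f\dif\mu^y-f$ has a solution of polynomial growth in $\bigcap_{q>1}W^{2,q}_{\rm loc}$. If $f$ is locally H\"older, so is $\nabla^2u$ \cite[Theorem 9.19]{GT}.

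We also use three interior estimates, for $0<\delta'<\delta$:
\begin{gather}
\sup_{B_r}w\le C_r\Big(\inf_{B_r}w+\sup_{B_{4r}}|L_yw|\Big)\quad\text{if $w\ge0$ on $B_{4r}$},\label{harnack}\\
\|w\|_{C^1(B_1(x))}\le C\big(\|w\|_{L^\infty(B_2(x))}+\|L_yw\|_{L^\infty(B_2(x))}\big),\label{grad}\\
\|w\|_{C^{2+\delta'}(B_1(x))}\le C\big(\|w\|_{L^\infty(B_2(x))}+\|L_yw\|_{C^{\delta'}(B_2(x))}\big).\label{schauder}
\end{gather}
These follow from \cite[Theorems 9.20 and 9.22]{GT}, \cite[Theorem 9.11]{GT} with Sobolev's embedding, and \cite[Theorem 6.2]{GT}, respectively. The constants are independent of $x$ and $y$, since $a$ is uniformly elliptic and $a,b$ are bounded and uniformly H\"older in $x$.

\begin{lemma}\label{apriori}
Let $w\in C^2(\mR^{d_1})$ have polynomial growth, with $w(0)=0$. Suppose that $|L_yw-\lambda|\le\jx^m$ for some $\lambda\in\mR$ and $m\ge0$. Then
$$|\lambda|+|w(x)|+|\nabla w(x)|\le C\jx^{m+2},$$
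where $C$ does not depend on $y$, $w$ or $\lambda$.
\end{lemma}

\begin{proof}
Let $V=\jx^{m+2}$. By {\bf (A$_b$)}, the function $\phi:=\sup_yL_yV+\jx^m$ is bounded above and tends to $-\infty$ at infinity. Choose $n\ge2$ with $w=o(\jx^n)$. Since $L_y\jx^n$ is bounded above too, $\tau L_y\jx^n\le1$ for small $\tau>0$. The function $w-V-\tau\jx^n$ attains its maximum at some point $x_\tau$. There $L_yw\le L_yV+1$, so that
$$\lambda\le\phi(x_\tau)+1 .$$
Thus $\lambda\le C$, and the same argument for $-w$ gives $|\lambda|\le C$. The last display now confines $x_\tau$ to a ball $B_r$ whose radius is independent of $y,w,\lambda,\tau$. Letting $\tau\to0$, we obtain
$$w\le M+V\ \text{ on }\mR^{d_1},\qquad\text{where } M:=\sup_{B_r}w .$$
The function $\tilde w:=M+\sup_{B_{4r}}V-w$ is nonnegative on $B_{4r}$, where $|L_y\tilde w|\le C$, and $\inf_{B_r}\tilde w\le C$. By \eqref{harnack}, $M\le\tilde w(0)\le C$. Hence $w\le CV$, and likewise $-w\le CV$. The gradient bound follows from \eqref{grad}.
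\end{proof}

\subsection{Dependence on the parameters}

Write $p=(t,y)\in[0,T]\times\mR^{d_2}$, $f_p=f(t,\cdot,y)$ and $|p'-p|=|t'-t|^{1/2}+|y'-y|$. Call a family $(f_p)$ \emph{tame} if $\|f_p\|_{C^{\delta'}(B_1(x))}\le C\jx^m$ for some $C,m,\delta'>0$ and all $p,x$. Sums and products of tame families are tame. By Lemma \ref{apriori} and \eqref{schauder}, for tame $f$ the solution of \eqref{poisson} is unique, and
\begin{equation}\label{tame}
\text{$\bar f$ is bounded and $u^f,\ \nabla_xu^f,\ \nabla_x^2u^f$ are tame.}
\end{equation}

\begin{definition}
Let $0<\theta\le2$. We write $f\in\cC^\theta$ if $f$ is tame and there is a tame family $Df$, taken to be zero when $\theta\le1$, such that for all $p,p',x$,
\begin{equation}\label{taylor}
\big|f_{p'}(x)-f_p(x)-Df_p(x)(y'-y)\big|\le C\jx^m|p'-p|^\theta .
\end{equation}
\end{definition}

For $f\in\cC^\theta$ we have $|f_{p'}-f_p|\le C\jx^m(1\wedge|p'-p|)^{\theta\wedge1}$. It follows that $\cC^\theta$ decreases as $\theta$ grows, and that it is an algebra, with $D$ obeying the product rule. If $\theta>1$, then $Df=\nabla_yf$.

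Moreover, $C_\pol^{\theta/2,\delta,\theta}\subset\cC^\theta$. Here only the H\"older continuity of $Df$ in $x$, for $\theta>1$, needs a word. Let $e$ be a unit vector and $|x-x'|\le2$. Subtracting the expansions \eqref{taylor} at $x$ and $x'$, with $p'=(t,y+re)$, gives
$$r\big|(Df_p(x)-Df_p(x'))e\big|\le C\jx^m\big(|x-x'|^\delta+r^\theta\big),$$
and it suffices to take $r=|x-x'|^{\delta/\theta}$.

\begin{proposition}\label{jet}
Let $a,b,f\in\cC^\theta$ and $u=u^f$. There is a family $v$, zero when $\theta\le1$, such that $v,\nabla_xv,\nabla_x^2v$ are tame and $w:=u_{p'}-u_p-v_p(y'-y)$ satisfies
\begin{equation}\label{rem}
|w|+|\nabla_xw|+|L_{y'}w|\le C\jx^m|p'-p|^\theta .
\end{equation}
Furthermore, $\bar f$ and $\nabla_xu$ belong to $\cC^\theta$.
\end{proposition}

\begin{proof}
Let $DL_y$ be the operator with coefficients $Da,Db$. By \eqref{tame} the family $\ell_p:=Df_p+(DL_y)u_p$ is tame. Put $v:=u^\ell$, to which \eqref{tame} applies in turn. With $e=y'-y$, the equations for $u_{p'}$, $u_p$ and $v_p$ give
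\begin{align*}
L_{y'}w={}&\big[\bar f_{p'}-\bar f_p-\bar\ell_pe\big]-\big[f_{p'}-f_p-Df_p\,e\big]\\
&-\big(L_{y'}-L_y-(DL_y)e\big)u_p-(L_{y'}-L_y)v_pe .
\end{align*}
The first bracket is a constant $\lambda$. The next two terms are bounded by $C\jx^m|p'-p|^\theta$, by \eqref{taylor} and \eqref{tame}. The last one vanishes if $\theta\le1$, and otherwise it is bounded by $C\jx^m(1\wedge|e|)|e|\le C\jx^m|e|^\theta$. Since $w(0)=0$, Lemma \ref{apriori} yields \eqref{rem} and $|\lambda|\le C|p'-p|^\theta$. These bounds contain \eqref{taylor} for $\bar f$ and $\nabla_xu$, with $D\bar f=\bar\ell$ and $D\nabla_xu=\nabla_xv$.
\end{proof}

For $\theta>1$, \eqref{rem} shows that $v=\nabla_yu$. In particular $v$ is jointly measurable.

\section{Strong convergence in the averaging principle}

\subsection{Fluctuation estimate}

For a process $\xi$ depending on $\eps$, we write $\xi=O(r_\eps)$ if $\sup_{t\le T}\|\xi_t\|_q\le C_qr_\eps$ for every $q<\infty$. Such bounds multiply, by H\"older's inequality. They are preserved by integration in time and, for adapted processes, by It\^o integration. Set
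$$f[s]:=f(s,X_s,Y_s),\qquad I_t(f):=\int_0^tf[s]\dif s,\qquad M^f_t:=\int_0^t(\nabla_xu^f\sigma)[s]\dif W^1_s .$$
By Lemma \ref{moment}, $f[\cdot]=O(1)$ whenever $f\in L^\infty_\pol$.

\begin{proposition}\label{key}
If $a,b,f\in\cC^\theta$ with $0<\theta\le2$, then
\begin{equation}\label{exp}
I(f-\bar f)=\alpha M^f+\frac{\alpha^2}{\beta}I(c\cdot\nabla_xu^f)+O\Big(\alpha^\theta+\frac{\alpha^2}{\gamma}\Big).
\end{equation}
In particular, if $\theta\le1$, then
\begin{equation}\label{lln}
I(f-\bar f)=O\big(\alpha^\theta+\alpha^2/\beta\big).
\end{equation}
\end{proposition}

\begin{proof}
Fix $t\le T$, and put $t_j=(j\alpha^2)\wedge t$ and $p_j=(t_j,Y_{t_j})$. With $u,v$ as in Proposition \ref{jet}, define the $\cF_{t_j}$-measurable function
$$U_j(x,y):=u_{p_j}(x)+v_{p_j}(x)(y-Y_{t_j}).$$
For $s\in[t_j,t_{j+1}]$ we have $\|Y_s-Y_{t_j}\|_q\le C_q(\alpha^2/\gamma+\alpha)\le 2C_q\alpha$. Therefore \eqref{rem}, with $p=p_j$ and $p'=(s,Y_s)$, shows that, uniformly in $j$ and in such $s$,
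\begin{equation}\label{replace}
\begin{gathered}
U_j[s]=u[s]+O(\alpha^\theta),\qquad \nabla_xU_j[s]=\nabla_xu[s]+O(\alpha^\theta),\\
(L_yU_j)[s]=(\bar f-f)[s]+O(\alpha^\theta).
\end{gathered}
\end{equation}
The function $U_j$ is $C^2$ and affine in $y$, and $X,Y$ have no covariation. So on $[t_j,t_{j+1}]$ It\^o's formula reads
\begin{align*}
\alpha^2\dif U_j[s]={}&(L_yU_j)[s]\dif s+\frac{\alpha^2}{\beta}(c\cdot\nabla_xU_j)[s]\dif s\\
&+\alpha(\nabla_xU_j\,\sigma)[s]\dif W^1_s+\alpha^2v_{p_j}(X_s)\dif Y_s .
\end{align*}
Integrate, sum over the at most $T\alpha^{-2}+1$ intervals, and use \eqref{replace}. The left hand side becomes
$$\alpha^2\big(u[t]-u[0]\big)+O(\alpha^\theta)=O(\alpha^2+\alpha^\theta).$$
The first three terms on the right become
$$-I_t(f-\bar f)+\frac{\alpha^2}\beta I_t(c\cdot\nabla_xu)+\alpha M^f_t+O(\alpha^\theta),$$
and the last one contributes $O(\alpha^2/\gamma)$. This proves \eqref{exp}, and \eqref{lln} follows from \eqref{scales}.
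\end{proof}

\subsection{Proof of Theorem \ref{main1}}

We may assume that $\vartheta\le1$ and $q\ge2$. By Proposition \ref{jet}, $K$ and $\bar K$ belong to $\cC^\vartheta$. Write the slow equation as a perturbation of \eqref{avg}:
\begin{equation}\label{pert}
\dif Y_t=\bar K(t,Y_t)\dif t+G(t,Y_t)\dif W^2_t+\dif R_t,\qquad R:=I(F+\gamma^{-1}H-\bar K).
\end{equation}
We claim that for every matrix valued $\zeta=\zeta(t,y)\in\cC^\vartheta$,
\begin{equation}\label{claim}
\int_0^t\zeta(s,Y_s)\dif R_s=O\big(\alpha^\vartheta/\gamma+\nu\big).
\end{equation}
Note that $\overline{\zeta f}=\zeta\bar f$ and $u^{\zeta f}=\zeta u^f$. In Cases 0 and 1, \eqref{claim} follows by applying \eqref{lln} to $\zeta F$ and $\zeta H$. In Case 2, \eqref{exp} and $\alpha^2=\beta\gamma$ give
$$\gamma^{-1}I(\zeta H)=I\big(\zeta\,(c\cdot\nabla_x\Phi)\big)+O(\alpha^\vartheta/\gamma).$$
The integral in \eqref{claim} thus equals $I(\zeta K-\zeta\bar K)+O(\alpha^\vartheta/\gamma)$, and \eqref{lln} applies again.

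Next we perform Zvonkin's transformation. The operator $\bar L=\frac12GG^*:\nabla_y^2+\bar K\cdot\nabla_y$ is uniformly elliptic. Its coefficients are bounded and H\"older continuous in the parabolic distance, with exponent $\vartheta'=\vartheta/2$, say. By \cite[Chapter IV, Theorem 5.1]{LSU}, for $\lambda>0$ the problem
$$\partial_t\Theta+\bar L\Theta-\lambda\Theta=-\bar K,\qquad\Theta(T,\cdot)=0,$$
has a solution in the parabolic H\"older space $C_b^{1+\vartheta'/2,2+\vartheta'}$. In particular $\nabla_y\Theta\in\cC^1$. The transition operators $P_{t,s}$ of $\bar L$ satisfy $\|\nabla_yP_{t,s}f\|_\infty\le C(s-t)^{-1/2}\|f\|_\infty$ by \cite[Chapter IV, (13.1)]{LSU}, and
$$\Theta(t,\cdot)=\int_t^Te^{-\lambda(s-t)}P_{t,s}\bar K(s,\cdot)\dif s .$$
Hence $\|\nabla_y\Theta\|_\infty\le C\lambda^{-1/2}$, and we fix $\lambda$ so that this is at most $1/2$.

The map $\Gamma(t,y):=y+\Theta(t,y)$ then satisfies $(\partial_t+\bar L)\Gamma=\lambda\Theta$ and $|y-y'|\le2|\Gamma(t,y)-\Gamma(t,y')|$. By \eqref{pert} and It\^o's formula,
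$$\dif\Gamma(t,Y_t)=\lambda\Theta(t,Y_t)\dif t+(\nabla_y\Gamma\,G)(t,Y_t)\dif W^2_t+\nabla_y\Gamma(t,Y_t)\dif R_t .$$
The same formula without the last term holds for $\bar Y$. Both $\Theta$ and $\nabla_y\Gamma\,G$ are Lipschitz in $y$. Subtracting, and using the Burkholder--Davis--Gundy inequality and \eqref{claim} with $\zeta=\nabla_y\Gamma$, we get
$$\mE|Y_t-\bar Y_t|^q\le C\int_0^t\mE|Y_s-\bar Y_s|^q\dif s+C\big(\alpha^\vartheta/\gamma+\nu\big)^q .$$
Gronwall's inequality completes the proof.\qed

\section{Central limit theorem}

\subsection{Gaussian approximation of a martingale}

The next bound involves $A$ itself, and its derivative only through the product $|A||\dot A|$. It is therefore useful when the density of the bracket oscillates.

\begin{lemma}\label{gauss}
Let $(N_s)_{s\le t}$ be a continuous martingale in $\mR^d$ for a filtration $(\cG_s)$, with $N_0=0$ and
$$\langle N\rangle_s=V_s+A_s,\qquad V_s=\int_0^s\dot V_r\dif r,\qquad A_s=\int_0^s\dot A_r\dif r .$$
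Assume that $\dot V$ is continuous, nonnegative definite and $\cG_0$-measurable. Let $\psi$ be a $\cG_0$-measurable random function in $C_b^4(\mR^d)$. Assume that $\|\psi\|_{C_b^4}$, $\dot V_s$ and $\dot A_s$ have moments of all orders, bounded in $s$. If $\xi$ is a standard normal vector independent of $\cG_0$, then
$$\big|\mE\psi(N_t)-\mE\psi(V_t^{1/2}\xi)\big|\le C_d\,\mE\Big[\|\psi\|_{C_b^4}\Big(|A_t|+\int_0^t|A_s||\dot A_s|\dif s\Big)\Big].$$
\end{lemma}

\begin{proof}
Let $P(s,\cdot)$ be the convolution of $\psi$ with the centered Gaussian measure of covariance $V_t-V_s$. Then $P$ is $\cG_0$-measurable and $\|P(s,\cdot)\|_{C_b^4}\le\|\psi\|_{C_b^4}$. Both $P$ and $\nabla^2P$ are of class $C^{1,2}$ and are annihilated by $\partial_s+\frac12\dot V_s:\nabla^2$. By It\^o's formula, $P(s,N_s)$ has drift $\frac12\dot A_s:\nabla^2P$, and $\nabla^2P(s,N_s)$ has drift $\frac12(\dot A_s:\nabla^2)\nabla^2P$. Consequently the process
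$$P(s,N_s)-\tfrac12A_s:\nabla^2P(s,N_s)$$
has drift $-\frac14(A_s:\nabla^2)(\dot A_s:\nabla^2)P(s,N_s)$. Its local martingale part is a martingale, by the moment assumptions. It starts at $P(0,0)$, whose expectation is $\mE\psi(V_t^{1/2}\xi)$, and it ends at $\psi(N_t)-\frac12A_t:\nabla^2\psi(N_t)$. Taking expectations gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}

By Proposition \ref{jet}, the functions $K$, $\bar K$ and $\nabla_x\chi$ belong to $\cC^{1+\vartheta}$, and $g\in\cC^\vartheta$. Theorem \ref{main1} gives $Y-\bar Y=O(\eta)$. Together with \eqref{lln}, \eqref{scales} and the H\"older continuity of $\bar f$, this implies
\begin{equation}\label{lln2}
I_t(f)-\int_0^t\bar f(s,\bar Y_s)\dif s=O(\eta^\theta)\qquad\text{for }f\in\cC^\theta,\ 0<\theta\le1 .
\end{equation}
Put $M:=M^h$, $r_1:=\nu/\eta$ and $r_2:=\rho/\eta$.

\medskip
\noindent{\bf Step 1: the perturbation.} We show that the process $R$ in \eqref{pert} satisfies
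\begin{equation}\label{R}
R=\rho M+\nu I(g)+O(\eta^{1+\vartheta}+\eta\omega).
\end{equation}
Use \eqref{exp} with $\theta=1+\vartheta$. Even after division by $\gamma$, its remainder is $O(\rho\alpha^\vartheta+\rho^2)=O(\eta^{1+\vartheta})$. In Case 0, \eqref{R} is just \eqref{exp} for $f=F$. In Case 1, it is \eqref{exp} for $f=H$, divided by $\gamma$, because $I(F-\bar F)=O(\alpha+\alpha^2/\beta)=O(\eta\gamma)$ by \eqref{lln}. In Case 2, we apply \eqref{exp} first to $H$ and then to $K$, for which $u^K=\Upsilon+\Psi$:
\begin{align*}
R&=\rho M+I(K-\bar K)+O(\eta^{1+\vartheta})\\
&=\rho M+\alpha M^K+\nu I(g)+O(\eta^{1+\vartheta}).
\end{align*}
In this case $\nu=\gamma$, so $\alpha=\rho\nu\le\eta^2$, and \eqref{R} follows. This is the only step of the proof in which the cases are treated separately.

\medskip
\noindent{\bf Step 2: linearization.} Subtract \eqref{avg} from \eqref{pert}, divide by $\eta$, and expand $\bar K$ and $G$ to first order at $\bar Y$. The Taylor remainders are bounded by $C\eta^{-1}|Y-\bar Y|^{1+\vartheta}=O(\eta^\vartheta)$. By \eqref{R} and \eqref{lln2} for $g$,
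\begin{equation}\label{Z}
Z_t=\int_0^t\dif\Xi_s\,Z_s+r_1\int_0^t\bar g(s,\bar Y_s)\dif s+r_2M_t+O(\eta^\vartheta+\omega).
\end{equation}
Let $J$ solve $\dif J=\dif\Xi\,J$, with $J_0$ the identity matrix. Both $J$ and $J^{-1}$ solve linear It\^o equations with bounded coefficients, so they are $O(1)$. Put
$$D_t:=J_t\int_0^tJ_s^{-1}\bar g(s,\bar Y_s)\dif s,\qquad N_t:=\int_0^tJ_s^{-1}\dif M_s .$$
Since $J$ is driven by $W^2$ and $N$ by $W^1$, the product rule shows that $r_1D+r_2JN$ solves \eqref{Z} without its error term. Gronwall's inequality yields
\begin{equation}\label{lin}
\sup_{t\le T}\|Z_t-r_1D_t-r_2J_tN_t\|_2\le C(\eta^\vartheta+\omega).
\end{equation}
In the same way, the solution of \eqref{limit} is
\begin{equation}\label{Zbar}
\bar Z_t^{r_1,r_2}=r_1D_t+r_2J_t\bar N_t,\qquad\bar N_t:=\int_0^tJ_s^{-1}\Sigma^{1/2}(s,\bar Y_s)\dif\tilde W_s .
\end{equation}
The processes $\bar Y,J,D$ are functions of $W^2$. Given $W^2$, the vector $\bar N_t$ is centered Gaussian with covariance
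$$V_t:=\int_0^tJ_s^{-1}\Sigma(s,\bar Y_s)(J_s^{-1})^*\dif s .$$

\medskip
\noindent{\bf Step 3: the bracket.} We have $\langle M\rangle=I(S)$, where $S:=2\nabla_x\chi\,a\,(\nabla_x\chi)^*\in\cC^1$. Since $L_y\chi=-h$, we have $L_y(\chi\chi^*)=S-h\chi^*-\chi h^*$. The function $\chi\chi^*$ and its first two derivatives in $x$ grow polynomially, so the left hand side has $\mu^y$-mean zero. Hence
\begin{equation}\label{SS}
\bar S=\Sigma .
\end{equation}
By \eqref{lln2}, $Q_t:=\int_0^t\big(S[s]-\Sigma(s,\bar Y_s)\big)\dif s=O(\eta)$. Now
$$A_t:=\langle N\rangle_t-V_t=\int_0^tJ_s^{-1}\dif Q_s\,(J_s^{-1})^* .$$
Each entry of $A$ is a sum of terms $\int_0^t\zeta\,\dif Q^{ij}=\zeta_tQ^{ij}_t-\int_0^tQ^{ij}\dif\zeta$, where $\zeta$ is a product of two entries of $J^{-1}$. Such a $\zeta$ is an It\^o process whose value, drift and diffusion coefficient are all $O(1)$. Therefore
\begin{equation}\label{A}
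A=O(\eta),\qquad\dot A=O(1).
\end{equation}

\medskip
\noindent{\bf Step 4: conditioning on the slow noise.} Let $\cG_s:=\cF_s\vee\sigma(W^2_r:r\le T)$. The increments of $W^1$ after time $s$ are independent of $\cF_s$ and of the increments of $W^2$ after time $s$, taken together. So $W^1$ is a $(\cG_s)$-Brownian motion, and $N$ is a $(\cG_s)$-martingale. Fix $t\le T$. The process $\dot V$ and the function
$$\psi(z):=\varphi(r_1D_t+r_2J_tz)$$
are $\cG_0$-measurable, and $\|\psi\|_{C_b^4}\le C(1+|J_t|^4)$. By Lemma \ref{gauss}, \eqref{Zbar} and \eqref{A},
$$\big|\mE\varphi(r_1D_t+r_2J_tN_t)-\mE\varphi(\bar Z^{r_1,r_2}_t)\big|\le C\eta .$$
Since $\varphi$ is Lipschitz, this and \eqref{lin} prove \eqref{clt}, and (iii) is a special case.

For (i) we have $r_1=1$ and $r_2=\rho/\nu$. Expand $\varphi(D_t+r_2J_t\bar N_t)$ to second order at $D_t$. The linear term has mean zero given $W^2$, so
$$\big|\mE\varphi(\bar Z_t^{1,r_2})-\mE\varphi(\bar Z_t^{1,0})\big|\le Cr_2^2 ,$$
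and (i) follows from \eqref{clt}.

For (ii) we have $\eta=\rho$. Bound the term $\nu I(g)$ in \eqref{R} simply by $O(\nu)$. Then \eqref{Z} holds with $r_1=0$, $r_2=1$ and the additional error $O(\nu/\rho)$, and the rest of the proof is unchanged. In Cases 0 and 1 the regularity of $c$ was used only to apply \eqref{lln2} to $g$. That step is now omitted, so $c\in L^\infty_\pol$ suffices.\qed

\begin{thebibliography}{99}

\bibitem{AB} S. R. Anugu and V. S. Borkar: Strong and weak quantitative estimates in slow-fast diffusions using filtering techniques. arXiv:2505.07093.

\bibitem{BMP} A. Benveniste, M. M\'etivier and P. Priouret: \emph{Adaptive Algorithms and Stochastic Approximations}. Springer, 1990.

\bibitem{BS} S. Bourguin and K. Spiliopoulos: Quantitative fluctuation analysis of multiscale diffusion systems via Malliavin calculus. arXiv:2301.09005.

\bibitem{CLR} M. Cheng, Z. Liu and M. R\"ockner: Averaging principle and normal deviation for multi-scale SDEs with polynomial nonlinearity. arXiv:2308.10751.

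\bibitem{FGP} F. Flandoli, M. Gubinelli and E. Priola: Well-posedness of the transport equation by stochastic perturbation. \emph{Invent. Math.} {\bf 180} (2010), 1--53.

\bibitem{GT} D. Gilbarg and N. S. Trudinger: \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed. Springer, 1983.

\bibitem{GB} Y. Gu and G. Bal: Fluctuations of parabolic equations with large random potentials. arXiv:1312.0238.

\bibitem{K66} R. Z. Khasminskii: On stochastic processes defined by differential equations with a small parameter. \emph{Theory Probab. Appl.} {\bf 11} (1966), 211--228.

\bibitem{K68} R. Z. Khasminskii: On the principle of averaging the It\^o's stochastic differential equations. \emph{Kybernetika} {\bf 4} (1968), 260--279.

\bibitem{LSU} O. A. Lady\v{z}enskaja, V. A. Solonnikov and N. N. Ural'ceva: \emph{Linear and Quasi-linear Equations of Parabolic Type}. Amer. Math. Soc., 1968.

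\bibitem{Mo} J.-C. Mourrat: Kantorovich distance in the martingale CLT and quantitative homogenization of parabolic equations with random coefficients. arXiv:1203.3417.

\bibitem{PSV} G. C. Papanicolaou, D. W. Stroock and S. R. S. Varadhan: Martingale approach to some limit theorems. In \emph{Papers from the Duke Turbulence Conference}, Duke Univ., 1977.

\bibitem{PV} E. Pardoux and A. Yu. Veretennikov: On the Poisson equation and diffusion approximation. I. \emph{Ann. Probab.} {\bf 29} (2001), 1061--1085.

\bibitem{Q} H. Qian: Poisson equations under sharp Dini conditions and limit theorems for multiscale degenerate diffusions. arXiv:2612.21137.

\bibitem{RSX} M. R\"ockner, X. Sun and L. Xie: Strong and weak convergence in the averaging principle for SDEs with H\"older coefficients. arXiv:1907.09256.

\bibitem{RX} M. R\"ockner and L. Xie: Averaging principle and normal deviations for multiscale stochastic systems. \emph{Comm. Math. Phys.} {\bf 383} (2021), 1889--1937. Theorem numbers refer to arXiv:2008.04822.

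\bibitem{RXd} M. R\"ockner and L. Xie: Diffusion approximation for fully coupled stochastic differential equations. \emph{Ann. Probab.} {\bf 49} (2021), 1205--1236.

\bibitem{V80} A. Yu. Veretennikov: On strong solutions and explicit formulas for solutions of stochastic integral equations. \emph{Math. USSR Sb.} {\bf 39} (1981), 387--403.

\bibitem{V91} A. Yu. Veretennikov: On the averaging principle for systems of stochastic differential equations. \emph{Math. USSR Sb.} {\bf 69} (1991), 271--284.

\bibitem{XZ} L. Xie and X. Zhang: Uniform-in-time diffusion approximations for multiscale stochastic systems. arXiv:2604.00692.

\bibitem{Zv} A. K. Zvonkin: A transformation of the phase space of a diffusion process that removes the drift. \emph{Math. USSR Sb.} {\bf 22} (1974), 129--149.

\end{thebibliography}

\end{document}
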